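\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\SG}{\mathfrak S}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\inv}{^{-1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Odd}{\mathcal O}

\title{Multiplication in Centers of 0-Hecke Algebras in Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The center of the 0-Hecke algebra of the symmetric group $\SG_n$ has a basis due to He, which König indexed by the maximal compositions of $n$. These results describe the center as a vector space.

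We determine it as an algebra, over any field. We give a closed formula for the product of any two basis elements, with all structure constants in $\{-1,0,1,2\}$. For $n\geq3$ and $d=\lfloor n/2\rfloor$ it follows that the center is a split extension of $\K[X,Y]/(XY,X^{d+1}-X^d,Y^{d+1}-Y^d)$ by an ideal of square zero. Its Loewy length is $d$, and the number of elements needed to generate it grows exponentially with $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n(q)$ be the Iwahori--Hecke algebra of the symmetric group $\SG_n$. For $q\neq0$ its center is well understood. It has a basis indexed by conjugacy classes \cite{GR}, and it consists of the symmetric polynomials in the Murphy elements \cite{FG}. In particular, it is generated by $n-1$ elements. Neither description carries over to the 0-Hecke algebra $H_n(0)$, whose study goes back to Norton \cite{Norton}. The subject of this article is the multiplication in the center $Z(H_n(0))$.

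Fayers asks for a description of the centers of 0-Hecke algebras in \cite{Fayers}. Brichard computes the dimension of $Z(H_n(0))$ \cite{Brichard}. She also finds the multiplication table of the center of the nilCoxeter algebra, which is trivial, but does not obtain the one of $Z(H_n(0))$. He constructs a basis of the center for every finite Coxeter group \cite{He}. Its elements are sums over the Bruhat order ideals generated by certain classes of elements of maximal length. König, building on \cite{GKP}, shows that in type $A$ these classes correspond to the \emph{maximal} compositions of $n$ \cite{Koenig}. Such a composition consists of even parts in any order followed by odd parts in weakly decreasing order. König also describes the classes whose odd parts form a hook. To our knowledge, the products of He's basis elements and the algebra structure of $Z(H_n(0))$ have not been determined before.

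We solve both problems. Write $z_\alpha$ for the basis element indexed by $\alpha$, so that $z_{(1^n)}=1$. Let $\alpha,\beta\neq(1^n)$ be maximal compositions of $n\geq3$ whose odd parts form partitions $\lambda$ and $\mu$, where $\ell(\lambda)\leq\ell(\mu)$. Remove the $n-\ell(\mu)$ largest parts of $\lambda$ and call the result $\xi$, taking $\xi=(1)$ if nothing remains and $n$ is odd. Theorem~\ref{thm:product} states that
\[
z_\alpha z_\beta=
\begin{cases}
z_{(2,\dots,2,\xi)}&\text{if $\alpha$ or $\beta$ has an even part},\\
z_{(2,\dots,2,\xi)}+\iota(z_{(2,\dots,2,\xi)})&\text{otherwise},
\end{cases}
\]
where $\iota$ is the standard involution of $H_n(0)$. The theorem also expands the last term in He's basis. We deduce that $Z(H_n(0))$ is the direct sum of a subalgebra with two generators and an ideal of square zero (Theorem~\ref{thm:structure}). Its Loewy length is $\lfloor n/2\rfloor$ and, in contrast to the case $q\neq0$, its minimal number of generators is asymptotic to its dimension (Corollary~\ref{cor:loewy}).

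The proof has two steps. The first is a recursion that produces $z_\alpha$ from a basis element for $\SG_{n-2}$ unless $\alpha$ begins with two equal odd parts (Theorem~\ref{thm:recursion}). The main difficulty lies in multiplying two elements that the recursion does not reach. The second step deals with it. We split the product $z_\alpha z_\beta$ into two halves and show that in each half one may replace a generator of $H_n(0)$ by a scalar in one factor without changing the result (Proposition~\ref{prop:deletion}). This makes an induction on $n$ possible.

Several tools come from earlier work. We view central elements as twisted class functions, following Brichard \cite{Brichard}; the classes are those of He's twisted cocenter \cite{He}. The way we split off even parts corresponds to König's inductive product \cite[Section 4.3]{Koenig}. Twisted powers of minimal length elements appear in the theory of good elements \cite{GKP}. The description of basis elements in Proposition~\ref{prop:basis} is closely related to the theorem of Adams, He and Nie that the Bruhat order on elliptic twisted classes of $\SG_n$ is reverse dominance order \cite{AHN}. We prove directly what we need of it.

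Section~\ref{sec:prelim} contains the background. Section~\ref{sec:recursion} establishes the recursion. In Section~\ref{sec:products} we prove the multiplication rule and derive the structure of the center.

\section{Preliminaries}\label{sec:prelim}

We work over a field $\K$ and write $[n]:=\{1,\dots,n\}$.

\subsection{The symmetric group and its 0-Hecke algebra}

We refer to \cite{BB} for Coxeter groups. For $n\geq0$ the group $\SG_n$ has generators $s_i=(i,i+1)$, length function $\ell$, Bruhat order $\leq$ and longest element $w_0$. Permutations are composed from right to left. Let $\nu(w):=w_0ww_0$, so that $\nu(s_i)=s_{n-i}$. We regard $\SG_{n-1}$ as the stabilizer of $n$ in $\SG_n$. The symbols $w_0$ and $\nu$ refer to the group at hand. If confusion is possible, the automorphism of $\SG_{n-1}$ is denoted by $\nu'$.

Every $y\in\SG_n$ has a length additive factorization $y=s_{y(n)}s_{y(n)+1}\cdots s_{n-1}v$ with $v\in\SG_{n-1}$. Using also $\nu$ and inversion, we obtain
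\begin{equation}\label{eq:strands}
y\geq s_{y(n)}\cdots s_{n-1},\qquad y\geq s_{y(1)-1}\cdots s_2s_1,\qquad y\geq s_1s_2\cdots s_{y\inv(1)-1}.
\end{equation}
Set $c:=s_1s_2\cdots s_{n-1}$. Then $y\geq c$ if and only if $y(n)=1$.

The \emph{0-Hecke algebra} $H_n:=H_n(0)$ is generated by $T_1,\dots,T_{n-1}$ subject to the braid relations and $T_i^2=-T_i$. Its center is denoted by $Z_n$. The elements $\pi_i:=T_i+1$ are idempotents and satisfy the braid relations too. Taking products along reduced words gives two bases $\{T_w\}$ and $\{\pi_w\}$, which are related by $\pi_w=\sum_{x\leq w}T_x$. The assignment $\pi_i\mapsto1-\pi_i$ defines an involutive automorphism $\iota$ with $\iota(T_w)=(-1)^{\ell(w)}\pi_w$.

The \emph{Demazure product} $*$ on $\SG_n$ is defined by $\pi_u\pi_v=\pi_{u*v}$. Thus $w*s_i$ is the larger of $w$ and $ws_i$. We have $v\leq s_{i_1}*\dots*s_{i_k}$ if and only if the word $s_{i_1}\cdots s_{i_k}$ contains a reduced word for $v$ as a subword \cite[Lemma 3.4]{KM}. In particular, $*$ is monotone in both arguments.

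We use the following homomorphisms:
\begin{itemize}
\item the shift $\sh$, which sends $\pi_i$ to $\pi_{i+1}$;
\item $\rho\colon H_n\to H_{n-1}$, which sends $\pi_{n-1}$ to $1$ and fixes the other $\pi_i$;
\item $\varphi\colon H_n\to H_{n-2}$, which sends $\pi_1$ and $\pi_{n-1}$ to $1$ and every other $\pi_i$ to $\pi_{i-1}$.
\end{itemize}
They restrict to order preserving homomorphisms of the monoids $(\SG_n,*)$, denoted by the same symbols. The last two are parabolic projections in the sense of \cite{BGL}. Extending $\nu$ to the algebras, we have $\varphi=\nu\rho\nu\rho$.

\subsection{Combinatorics}

A composition $\alpha$ has size $|\alpha|$ and $\ell(\alpha)$ parts, and $\alpha\vDash n$ means $|\alpha|=n$. An \emph{odd partition} is a partition, possibly empty, all of whose parts are odd. We call $\alpha\vDash n$ \emph{maximal} and write $\alpha\vDash_en$ if $\alpha$ is the concatenation of a composition with even parts and an odd partition $\lambda$. We then call $\lambda$ the \emph{odd tail} of $\alpha$.

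Let $\alpha^+$ be obtained from $\alpha$ by adding $2$ to the first part, with the convention $\emptyset^+:=(1,1)$. The result of doing this $j$ times is $\alpha^{+j}$. For a partition $\lambda$ set $\lambda_{>j}:=(\lambda_{j+1},\lambda_{j+2},\dots)$, which is empty if $j\geq\ell(\lambda)$.

Arrange the elements of $[n]$ in the list $(1,n,2,n-1,\dots)$ and cut it into consecutive pieces of lengths $\alpha_1,\alpha_2,\dots$. These pieces are the cycles of Kim's \emph{element in stair form} $\sigma_\alpha$ (see \cite{GKP,Koenig}).

\subsection{Centers of 0-Hecke algebras}

For $\alpha\vDash_en$ let $\Sigma_\alpha$ be the set of permutations that can be reached from $\sigma_\alpha$ by length preserving conjugations with the $s_i$. Define
\[
z_\alpha:=\sum_xT_x,
\]
where $x$ runs over the permutations with $x\leq\sigma$ for some $\sigma\in\Sigma_\alpha$. The following is the only result on centers that we assume.

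\begin{thm}[He \cite{He}, König {\cite[Corollary 3.7]{Koenig}}]\label{thm:he}
The elements $z_\alpha$ with $\alpha\vDash_en$ are a $\K$-basis of $Z_n$.
\end{thm}

It is convenient to regard elements of $H_n$ as functions on $\SG_n$. For $h\in H_n$ and $y\in\SG_n$ let $\pair hy$ be the coefficient of $T_{w_0y\inv}$ in $h$. Let $\tau(h)$ be the coefficient of $T_{w_0}$. Let $\sim$ be the equivalence relation on $\SG_n$ generated by
\[
u*v\sim\nu(v)*u\qquad(u,v\in\SG_n).
\]
From now on a \emph{class} is a class of $\sim$. The next lemma is a form of the duality used in \cite{Brichard}.

\begin{lem}\label{lem:duality}
Let $h\in H_n$ and $w,y\in\SG_n$.
\begin{enumerate}
\item We have $\pair hy=\tau(h\pi_y)$. Hence $\pair{h\pi_w}y=\pair h{w*y}$.
\item The element $h$ is central if and only if $\pair h\cdot$ is constant on classes.
\item We have $y\sim\nu(y)$, the set $\{w_0\}$ is a class, and $\nu$ fixes $Z_n$ pointwise.
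\end{enumerate}
\end{lem}

\begin{proof}
(1) The product $T_x\pi_i$ is $0$ if $xs_i<x$ and $T_x+T_{xs_i}$ otherwise. So the coefficient of $T_v$ in $h\pi_i$ is the coefficient of $T_{\min(v,vs_i)}$ in $h$. Apply this along a reduced word for $y$, starting with $v=w_0$.

(2) The conditions $w*s_i=w_0$ and $s_{n-i}*w=w_0$ both mean $w\in\{w_0,w_0s_i\}$. Hence $\tau(g\pi_v)=\tau(\pi_{\nu(v)}g)$ for all $g\in H_n$ and $v\in\SG_n$. It follows that
\[
\pair h{u*v}-\pair h{\nu(v)*u}=\pair{\pi_{\nu(v)}h-h\pi_{\nu(v)}}u,
\]
which gives the claim.

(3) Taking $u=1$ shows $y\sim\nu(y)$. The central element $1$ corresponds to the indicator function of $\{w_0\}$. Finally, $\pair{\nu(h)}y=\pair h{\nu(y)}$.
\end{proof}

Since $\rho$ is surjective, it maps $Z_n$ to $Z_{n-1}$. By Part (3), $\varphi=\rho^2$ on $Z_n$.

Call a subset of $\SG_n$ \emph{saturated} if it is a union of classes and is upward closed in Bruhat order. Let $U(y)$ be the smallest saturated set containing $y$. A map $f$ between symmetric groups that preserves $\leq$ and $\sim$ sends $U(y)$ into $U(f(y))$, since preimages of saturated sets are saturated. For $\alpha\vDash_en$ put $y_\alpha:=\sigma_\alpha\inv w_0$.

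\begin{lem}\label{lem:saturated}
The function $\pair{z_\alpha}\cdot$ is the indicator function of $U(y_\alpha)$. The elements $y_\alpha$ with $\alpha\vDash_en$ form a system of representatives of the classes.
\end{lem}

\begin{proof}
By definition, $\pair{z_\alpha}\cdot$ is the indicator function of the set of all $y$ such that $y\geq\sigma\inv w_0$ for some $\sigma\in\Sigma_\alpha$. This set is saturated by Lemma~\ref{lem:duality}. To see that it is $U(y_\alpha)$, we check that the elements $\sigma\inv w_0$ lie in one class.

A length preserving conjugation of $\sigma$ by a generator $s$ replaces $y=\sigma\inv w_0$ by $y'=sy\nu(s)$, and $\ell(y')=\ell(y)$. If $y'\neq y$, the exchange condition gives $sy<y$ or $y\nu(s)<y$. In both cases $\{y,y'\}=\{s*u,u*\nu(s)\}$ for some $u$. Thus $y\sim y'$.

The sets $U(y_\alpha)$ are distinct, so the $y_\alpha$ are pairwise inequivalent. By Lemma~\ref{lem:duality} and Theorem~\ref{thm:he}, their number is the number of classes.
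\end{proof}

\section{A recursion for He's basis}\label{sec:recursion}

In this section we relate the bases of $Z_n$ for different $n$. Let $\theta=\theta_n$ be the transposition $(1,n)$ for $n\geq2$ and the identity for $n\leq1$.

\begin{defi}
For $n\geq2$ set $a:=\pi_\theta$ and $b:=\iota(a)=-T_\theta$. Define linear maps $H_{n-2}\to H_n$ by
\[
A(h):=a\sh(h),\qquad B(h):=b\sh(h),\qquad C:=A+B.
\]
\end{defi}

Note that $B=\iota A\iota$.

\begin{thm}\label{thm:recursion}
\begin{enumerate}
\item If $\alpha\vDash_en-2$, then $A(z_\alpha)=z_{(2,\alpha)}$ and $C(z_\alpha)=z_{\alpha^+}$.
\item If $\lambda$ is an odd partition, then $\iota(z_\lambda)=z_\lambda$.
\end{enumerate}
\end{thm}

\begin{exa}\label{exa:ab}
For $n\geq3$ and $\alpha=(1^{n-2})$ we get $z_{(2,1^{n-2})}=a$ and $z_{(3,1^{n-3})}=a+b$. The latter is the sum of all $T_x$ with $x<\theta$.
\end{exa}

The proof occupies the rest of the section. We first collect the properties of $c$ and $\theta$.

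\begin{lem}\label{lem:theta}
Let $n\geq2$ and $y\in\SG_n$.
\begin{enumerate}
\item If $v\in\SG_{n-1}$, then $c*v=cv=\sh(v)*c$. The map $v\mapsto c*v$ from $\SG_{n-1}$ to $\SG_n$ preserves $\leq$ and $\sim$.
\item We have $c*y=c*\rho(y)$. This is $w_0$ if and only if $\rho(y)=w_0$.
\item We have $\theta*y=y*\theta=\theta\sh(\varphi(y))$. This is $w_0$ if and only if $\varphi(y)=w_0$.
\item We have $\theta=c\inv*c$, $\rho(\theta_n)=\theta_{n-1}$ and $\varphi(\theta_n)=\theta_{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $c(i)=i+1$ for $i<n$, we have $cv=\sh(v)c$, and both products are length additive. Since $\nu(v)=\sh(\nu'(v))$, it follows for $u,v\in\SG_{n-1}$ that $c*u*v\sim\nu(v)*c*u=c*\nu'(v)*u$. This proves (1). From $c*s_{n-1}=c$ and (1) we get $c*v*s_{n-1}=c*v$. Moreover, $cv$ is the longest element of $\SG_n$ exactly when $v$ is the longest element of $\SG_{n-1}$. This proves (2).

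The element $\theta$ commutes with $\sh(v)$ for $v\in\SG_{n-2}$. Their product is length additive and has $s_1$ and $s_{n-1}$ as left and right descents. It is the longest element exactly when $v$ is. This proves (3). Part (4) follows from the reduced word $s_{n-1}\cdots s_2s_1s_2\cdots s_{n-1}$ for $\theta$.
\end{proof}

Thus $a$ and $b$ are central, $a\pi_1=a\pi_{n-1}=a$ and $b\pi_1=b\pi_{n-1}=0$. In particular, $ab=0$. For $g\in H_{n-2}$ and $h\in H_n$ we have
\begin{equation}\label{eq:module}
A(g)h=A(g\varphi(h))\qquad\text{and}\qquad hA(g)=A(\varphi(h)g).
\end{equation}
Hence $A$, $B$ and $C$ map $Z_{n-2}$ to $Z_n$. Since $\tau(A(g))=\tau(g)=-\tau(B(g))$, Lemma~\ref{lem:duality} yields
\begin{equation}\label{eq:ABC}
\begin{aligned}
\pair{A(g)}y&=\pair g{\varphi(y)},\\
\pair{C(g)}y&=\begin{cases}\pair g{\varphi(y)}&\text{if $y\geq s_1$ or $y\geq s_{n-1}$},\\0&\text{otherwise}.\end{cases}
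\end{aligned}
\end{equation}
For $z\in Z_n$ we have $z\pi_c=\pi_cz=\pi_c\rho(z)$, and therefore
\begin{equation}\label{eq:rho}
\pair{\rho(z)}y=\pair z{c*y}\qquad(y\in\SG_{n-1}).
\end{equation}

We now attach numerical invariants to a class.

\begin{defi}
Let $y\in\SG_n$ and let $m\geq1$ be odd. The \emph{twisted power} $y^{(m)}$ is the product $y*\nu(y)*y*\dots*y$ with $m$ factors. Set $r_m(y):=n-2k$, where $k\geq0$ is minimal with $\theta^{*k}*y^{(m)}=w_0$.
\end{defi}

By Lemma~\ref{lem:theta} and induction, $\theta^{*\lfloor n/2\rfloor}=w_0$. So $r_m(y)$ is defined and nonnegative.

\begin{lem}\label{lem:r}
\begin{enumerate}
\item The number $r_m(y)$ depends only on the class of $y$. It is weakly increasing in $y$ and in $m$.
\item For $y\in\SG_n$ and $n\geq2$ we have $r_m(\varphi(y))=\min(r_m(y),n-2)$.
\item For $y\in\SG_{n-1}$ we have $r_m(c*y)=\min(r_m(y)+m,n)$, where $r_m(y)$ is computed in $\SG_{n-1}$.
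\end{enumerate}
\end{lem}

\begin{proof}
We may assume $n\geq2$. Moving the last factor $v$ to the front shows $(u*v)^{(m)}\sim(\nu(v)*u)^{(m)}$. The condition $\theta^{*k}*w=w_0$ says $\pair{a^k}w=1$, so it depends only on the class of $w$. Together with the monotonicity of $*$ this gives (1).

For $k\geq1$, Lemma~\ref{lem:theta} shows that $\theta_n^{*k}*y^{(m)}=w_0$ if and only if $\theta_{n-2}^{*(k-1)}*\varphi(y)^{(m)}=w_0$. This is (2).

For (3) write $m=2j+1$. We have $\nu(c*y)*c=c\inv*\sh(\nu'(y))*c=\theta_n*\nu'(y)$. With $y^{(m)}$ computed in $\SG_{n-1}$, it follows that
\[
\theta_n^{*k}*(c*y)^{(m)}=c*\theta_n^{*(k+j)}*y^{(m)}=c*\theta_{n-1}^{*(k+j)}*y^{(m)}.
\]
So for $k\geq0$ we have $r_m(c*y)\geq n-2k$ if and only if $r_m(y)\geq n-2k-m$.
\end{proof}

Let $\Odd_n$ consist of the empty partition and of the odd partitions $\lambda$ for which $n-|\lambda|$ is even and nonnegative. For $\lambda\in\Odd_n$ set $r_m(\lambda):=\sum_i\min(m,\lambda_i)$. Define $\zeta^n_\lambda\in H_n$ by requiring that $\pair{\zeta^n_\lambda}\cdot$ be the indicator function of
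\[
\{y\in\SG_n\mid r_m(y)\geq r_m(\lambda)\text{ for all odd }m\}.
\]
This set is saturated, so $\zeta^n_\lambda\in Z_n$. We have $\zeta^n_\emptyset=\pi_{w_0}$. For odd $n$ this is also $\zeta^n_{(1)}$.

\begin{lem}\label{lem:zeta}
Let $\lambda\in\Odd_n$.
\begin{enumerate}
\item If $|\lambda|\leq n-2$, then $\zeta^n_\lambda=A(\zeta^{n-2}_\lambda)$.
\item If $n\geq1$, then $\rho(\zeta^n_\lambda)=\zeta^{n-1}_{\lambda_{>1}}$.
\item If $n\geq2$, then $\varphi(\zeta^n_\lambda)=\zeta^{n-2}_{\lambda_{>2}}$ and $a\zeta^n_\lambda=\zeta^n_{\lambda_{>2}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:ABC} and Lemma~\ref{lem:r}(2). Part (2) is clear for $\lambda=\emptyset$. Otherwise, by \eqref{eq:rho} and Lemma~\ref{lem:r}(3), the element $\rho(\zeta^n_\lambda)$ is given by the conditions $r_m(y)\geq r_m(\lambda)-m$. For $m\leq\lambda_1$ the right hand side is $r_m(\lambda_{>1})$. For $m>\lambda_1$ we have
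\[
r_m(\lambda)-m\leq r_m(\lambda_{>1})=r_{\lambda_1}(\lambda_{>1}).
\]
Since $r_m(y)$ is weakly increasing in $m$, the conditions with $m>\lambda_1$ are redundant for both elements. This proves (2). Part (3) follows from (1), (2) and \eqref{eq:module}.
\end{proof}

To compare these elements with He's basis, we need the representatives $y_\alpha$. Put $u_k:=s_{n-k+1}s_{n-k+2}\cdots s_{n-1}$, so that $u_1=1$.

\begin{lem}\label{lem:representatives}
Let $\alpha=(\alpha_1,\beta)\vDash_en$.
\begin{enumerate}
\item If $\alpha_1=2k$, then $y_\alpha=u_k*\sh^k(y_\beta)$.
\item If $\alpha_1=2k+1$, then $y_\alpha\sim c*y_{(2^k,\beta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We evaluate $y_\alpha(i)=\sigma_\alpha\inv(n+1-i)$. In both cases $y_\alpha$ fixes $1,\dots,k$. If $\alpha_1=2k$, it sends $k+j$ to $k+y_\beta(j)$ for $j\leq|\beta|$, sends $i$ to $i+1$ for $n-k<i<n$, and sends $n$ to $n-k+1$. This is (1).

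If $\alpha_1=2k+1$, it sends $k+j$ to $k+1+\nu(y_\beta)(j)$ for $j\leq|\beta|$, sends $i$ to $i+1$ for $n-k\leq i<n$, and sends $n$ to $k+1$. Thus
\[
y_\alpha=s_{k+1}\cdots s_{n-1}*v\qquad\text{with}\qquad v:=\sh^k(\nu(y_\beta)).
\]
The element $v$ involves only generators $s_t$ with $k+1\leq t\leq n-k-2$.

Fix $i\in[k]$ and let $g:=s_{i+1}\cdots s_{n-1}*v$. We claim that $s_j*g\sim g$ for all $j\in[i]$. Note that $s_{n-j}$ commutes with $v$ and that $n-j\geq i+1$. For $j=1$ we get $s_1*g\sim g*s_{n-1}=g$. For $j\geq2$ the claim follows by induction from
\[
s_j*g\sim g*s_{n-j}=s_{n-j+1}*g\sim g*s_{j-1}=s_{j-1}*g.
\]
Using the case $j=i$ for $i=k,\dots,1$ gives $y_\alpha\sim c*v$. By (1), $v=\nu'(y_{(2^k,\beta)})$, which is equivalent to $y_{(2^k,\beta)}$ in $\SG_{n-1}$. Now apply Lemma~\ref{lem:theta}(1).
\end{proof}

Call $y\in\SG_n$ \emph{full} if $y\geq s_i$ or $y\geq s_{n-i}$ for each $i\in[n-1]$. This depends only on the class of $y$. If $r_m(y)=n$ for some $m$, then $y$ is full. If $\alpha_1=2k$, then $y_\alpha$ involves neither $s_k$ nor $s_{n-k}$. Hence Lemma~\ref{lem:representatives} shows that $y_\alpha$ is full if and only if $\alpha$ is an odd partition, and that for $n\geq1$
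\begin{equation}\label{eq:full}
\text{every full class contains an element $c*y$ with $y\in\SG_{n-1}$.}
\end{equation}

\begin{prop}\label{prop:basis}
\begin{enumerate}
\item If $\alpha=(2k,\beta)\vDash_en$, then $z_\alpha=C^{k-1}A(z_\beta)$.
\item If $\lambda$ is an odd partition and $n=|\lambda|+2t$, then $z_{(2^t,\lambda)}=\zeta^n_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:ABC}, the central element $C^{k-1}A(z_\beta)$ corresponds to the indicator function of
\[
U:=\{y\mid\varphi^k(y)\in U(y_\beta),\text{ and $y\geq s_i$ or $y\geq s_{n-i}$ for each $i<k$}\}.
\]
This set is saturated and contains $y_\alpha$. By Lemma~\ref{lem:saturated} it remains to show that every class in $U$ meets $U(y_\alpha)$.

Such a class contains an element $y\geq u_k$. For a full class this follows from \eqref{eq:full}. Any other class in $U$ contains some $y_\gamma$ with $\gamma_1=2k'$ and $k'\geq k$, and we take $y=y_\gamma$. The generators occurring in $u_k$ are distinct from and commute with those occurring in $\sh^k(\varphi^k(y))$. Hence $y\geq u_k*\sh^k(\varphi^k(y))$ by the subword property. The map $v\mapsto u_k*\sh^k(v)$ from $\SG_{n-2k}$ to $\SG_n$ preserves $\leq$ and, by the same commutation, also $\sim$. So it sends $U(y_\beta)$ into $U(y_\alpha)$, and $y\in U(y_\alpha)$.

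(2) We use induction on $n$, the case $n=0$ being trivial. By (1) and Lemma~\ref{lem:zeta}(1) we may assume $t=0$. Write $\lambda=(2k+1,\beta)$ and let $U$ be the saturated set defining $\zeta^n_\lambda$. By induction, $\rho(\zeta^n_\lambda)=\zeta^{n-1}_\beta=z_{(2^k,\beta)}$. So \eqref{eq:rho} gives
\[
c*y\in U\iff y\in U(y_{(2^k,\beta)})\qquad(y\in\SG_{n-1}).
\]
By Lemmas~\ref{lem:representatives}(2) and~\ref{lem:theta}(1), this implies that $y_\lambda\in U$ and that every element $c*y$ of $U$ lies in $U(y_\lambda)$. All elements of $U$ are full, since $r_{\lambda_1}(\lambda)=n$. Thus $U=U(y_\lambda)$ by \eqref{eq:full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Let $E_n$ be the space of all $z\in Z_n$ such that $\pair zy=0$ whenever $y$ is not full. It contains $z_\lambda$ for each odd partition $\lambda$ of $n$. These elements form a basis of $E_n$, since their number is the number of full classes. By \eqref{eq:rho} and \eqref{eq:full}, the map $\rho$ is injective on $E_n$.

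(1) In view of Proposition~\ref{prop:basis}(1), we only have to show $C(z_\lambda)=z_{\lambda^+}$ for odd partitions $\lambda$ of $n-2$. For $\lambda=\emptyset$ this says $\pi_1-T_1=1$. Otherwise both sides lie in $E_n$ by \eqref{eq:ABC}. As $\rho(b)=0$, we have
\[
\rho(C(z_\lambda))=\rho(A(z_\lambda))=\rho(\zeta^n_\lambda)=\zeta^{n-1}_{\lambda_{>1}}=\rho(z_{\lambda^+}).
\]

(2) The assertion is an identity with integer coefficients in the basis $\{T_w\}$, so we may assume $\K=\mathbb Q$. Since $\tau\circ\iota=\pm\tau$, we have $\pair{\iota(z)}y=\pm\tau(zT_y)$. The element $T_y$ is a linear combination of the $\pi_x$ with $x\leq y$, and none of these $x$ is full if $y$ is not. Hence $\iota(E_n)=E_n$.

The elements of $\Sigma_\lambda$ are even permutations. Therefore $\iota(z_\lambda)-z_\lambda$ involves only elements $T_x$ with $\ell(x)<\ell(\sigma_\lambda)$. As the sets $\Sigma_\mu$ are disjoint, it is a linear combination of elements $z_\mu\in E_n$ with $\ell(\sigma_\mu)<\ell(\sigma_\lambda)$. So $\iota$ is unipotent on $E_n$. In characteristic zero a unipotent involution is the identity.
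\end{proof}

We record one more consequence for the next section.

\begin{cor}\label{cor:rho}
Let $n\geq1$ and let $\alpha\vDash_en$ have odd tail $\lambda$. Then $\rho(z_\alpha)=\rho(\zeta^n_\lambda)$. If $\alpha$ has an even part, then $\rho(\iota(z_\alpha))=0$.
\end{cor}

\begin{proof}
By \eqref{eq:rho}, the image of a central element under $\rho$ depends only on its values at full permutations. If $y$ is full, so is $\varphi(y)$, and \eqref{eq:ABC} gives $\pair{C(g)}y=\pair{A(g)}y=\pair g{\varphi(y)}$ and $\pair{B(g)}y=0$. Now $z_\alpha$ is obtained by applying a word in $A$ and $C$ to $z_\lambda$. Replacing each $C$ by $A$ gives $\zeta^n_\lambda$. Replacing each $A$ by $B$ gives $\iota(z_\alpha)$. If $\alpha$ has an even part, the word contains an $A$.
\end{proof}

\section{Products in the center}\label{sec:products}

Throughout this section $n\geq3$. We state the multiplication rule in Section~\ref{sec:rule}. Section~\ref{sec:deletion} contains the key step of its proof, which is completed in Section~\ref{sec:proof}. The consequences for the algebra $Z_n$ follow in Section~\ref{sec:structure}.

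\subsection{The multiplication rule}\label{sec:rule}

For a composition $\gamma$ let $2\gamma$ be the composition obtained by doubling each part. Since $z_{(1^n)}=1$, the following is the complete multiplication table of $Z_n$.

\begin{thm}\label{thm:product}
Let $\alpha,\beta\vDash_en$ be different from $(1^n)$. Let $\lambda$ and $\mu$ be their odd tails and assume $\ell(\lambda)\leq\ell(\mu)$. Set $\xi:=\lambda_{>n-\ell(\mu)}$, except that $\xi:=(1)$ if this partition is empty and $n$ is odd. Let $t:=(n-|\xi|)/2$.
\begin{enumerate}
\item If $\alpha$ or $\beta$ has an even part, then $z_\alpha z_\beta=z_{(2^t,\xi)}$.
\item If all parts of $\alpha$ and $\beta$ are odd, then $z_\alpha z_\beta=z_{(2^t,\xi)}+\iota(z_{(2^t,\xi)})$, and
\[
\iota(z_{(2^t,\xi)})=\sum_{j=0}^t\sum_{\gamma\vDash j}(-1)^{\ell(\gamma)}z_{(2\gamma,\,\xi^{+(t-j)})}.
\]
\end{enumerate}
In particular, all structure constants of He's basis lie in $\{-1,0,1,2\}$.
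\end{thm}

\begin{exa}
For $\alpha=\beta=(3,1,1)$ we have $\xi=(1)$ and $t=2$, so that
\[
z_{(3,1,1)}^2=z_{(5)}-z_{(2,3)}-z_{(4,1)}+2z_{(2,2,1)}.
\]
For $\alpha=(4,3^5,1)$ and $\beta=(3,3,1^{14})$ we have $n=20$ and $\ell(\mu)=16$. Removing four parts from $\lambda=(3^5,1)$ gives $z_\alpha z_\beta=z_{(2^8,3,1)}$.
\end{exa}

\subsection{Deleting a generator}\label{sec:deletion}

Let $\fr$ be the span of the $z_\alpha$ with $\alpha\neq(1^n)$. By Theorem~\ref{thm:recursion}, $\fr$ is spanned by $A(Z_{n-2})$, $B(Z_{n-2})$ and the $z_\lambda$ for odd partitions $\lambda\neq(1^n)$ of $n$. In particular, $\iota(\fr)=\fr$.

The next lemma gives a condition under which the functions in $\fr$ do not notice an additional factor $s_1$.

\begin{lem}\label{lem:insertion}
If $z\in\fr$ and $y\in\SG_n$ satisfies $y^{(3)}\geq c$, then $\pair z{s_1*y}=\pair zy$.
\end{lem}

\begin{proof}
We have $\varphi(s_1*y)=\varphi(y)$, and the hypothesis implies $y\geq s_1$ or $y\geq s_{n-1}$. So \eqref{eq:ABC} gives the claim for $z$ in $A(Z_{n-2})$ or $B(Z_{n-2})$.

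Let $z=z_\lambda=\zeta^n_\lambda$ for an odd partition $\lambda\neq(1^n)$ of $n$. Each $r_m(\lambda)$ has the parity of $n$. If $r_m(\lambda)\leq n-2$, the condition $r_m(y)\geq r_m(\lambda)$ depends only on $\varphi(y)$ by Lemma~\ref{lem:r}(2). If $r_m(\lambda)=n$, then $m\geq3$ because $\lambda\neq(1^n)$. It therefore suffices to show for odd $m\geq3$ that $(s_1*y)^{(m)}=w_0$ implies $y^{(m)}=w_0$.

For $v_1,\dots,v_m\in\{y,s_1*y\}$ put
\[
P(v_1,\dots,v_m):=v_1*\nu(v_2)*v_3*\dots*v_m.
\]
We have $P(v_1,\dots,v_m)\sim\nu(P(v_m,v_1,\dots,v_{m-1}))$. Since $\{w_0\}$ is a class, the condition $P(v_1,\dots,v_m)=w_0$ is invariant under cyclic rotation of the arguments.

Suppose $P(s_1*y,v_2,\dots,v_m)=w_0$ and let $w:=P(y,v_2,\dots,v_m)$. Then $s_1*w=w_0$, so $w$ is $w_0$ or $s_1w_0$. Moreover, $w\geq y^{(3)}\geq c$, so $w(n)=1$. As $s_1w_0(n)=2$, we get $w=w_0$. By rotating and repeating this step we can replace all $m$ arguments $s_1*y$ by $y$.
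\end{proof}

We apply the lemma twice, first to restrict the support of one factor of a product and then to simplify that factor. Let
\[
V:=\operatorname{span}\{\pi_w\mid w(1)+w\inv(1)\geq n+2\}.
\]
By Lemma~\ref{lem:theta}(3), $aH_n\subseteq V$. We regard $\rho$ as a map from $H_n$ to its subalgebra $H_{n-1}$.

\begin{prop}\label{prop:deletion}
Let $z,z'\in\fr$.
\begin{enumerate}
\item We have $\pi_1z\in V$.
\item We have $hz'=\rho(h)z'$ for all $h\in V$.
\end{enumerate}
In particular, $\pi_1zz'=\pi_1\rho(z)z'$.
\end{prop}

\begin{proof}
(1) Suppose that $T_x$ occurs in $zT_1$ and let $y:=x\inv w_0$. Then
\[
0\neq\pair{zT_1}y=\pair z{s_1*y}-\pair zy.
\]
By Lemma~\ref{lem:insertion}, $y^{(3)}\not\geq c$, and hence $y*y\not\geq c$. On the other hand, \eqref{eq:strands} gives
\[
y*y\geq s_1\cdots s_{y\inv(1)-1}*s_{y(n)}\cdots s_{n-1}.
\]
It follows that $y(n)>y\inv(1)$. Since $y(n)=x\inv(1)$ and $y\inv(1)=n+1-x(1)$, this says $x(1)+x\inv(1)\geq n+2$. Thus $\iota(zT_1)\in V$ for all $z\in\fr$. Replacing $z$ by $\iota(z)$ gives $\pi_1z\in V$.

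(2) Let $w(1)+w\inv(1)\geq n+2$ and $\bar w:=\rho(w)$. By Lemma~\ref{lem:duality}(1) we have to show that
\begin{equation}\label{eq:goal}
\pair{z'}{w*y}=\pair{z'}{\bar w*y}\qquad\text{for all }y\in\SG_n.
\end{equation}
Put $p:=\max(2,w(1)-1)$. Then $2\leq p\leq n-1$, $p\leq w(1)$ and $n+1-p\leq w\inv(1)$. By \eqref{eq:strands}, $w$ lies above $s_{p-1}\cdots s_1$ and above $s_1\cdots s_{n-p}$. Neither word contains $s_{n-1}$, so the same holds for $\bar w$. Therefore
\begin{equation}\label{eq:wbar}
\bar w*\nu(\bar w)\geq s_1\cdots s_{n-p}*s_{n-p+1}\cdots s_{n-1}=c.
\end{equation}

If $w\in\SG_{n-1}$, there is nothing to prove. Otherwise write $w=u*s_{n-1}*v$ with $u,v\in\SG_{n-1}$, so that $\bar w=u*v$. For $y':=\nu(v*y)*u$ we have
\[
w*y\sim s_1*y'\qquad\text{and}\qquad\bar w*y\sim y'.
\]
Furthermore,
\[
(y')^{(3)}=\nu(v*y)*\bar w*y*\nu(\bar w)*\nu(y)*u\geq c
\]
by \eqref{eq:wbar}. Now \eqref{eq:goal} follows from Lemma~\ref{lem:insertion}.
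\end{proof}

\subsection{Proof of the multiplication rule}\label{sec:proof}

We first compute the half of a product on which $\pi_1$ acts as the identity.

\begin{prop}\label{prop:half}
Let $\lambda,\mu\in\Odd_n\setminus\{(1^n)\}$ with $\ell(\lambda)\leq\ell(\mu)$. Then
\[
\pi_1\zeta^n_\lambda\zeta^n_\mu=\zeta^n_{\lambda_{>n-\ell(\mu)}}.
\]
\end{prop}

\begin{proof}
We use induction on $n$. In every rank we have
\begin{equation}\label{eq:top}
\pi_{w_0}\zeta_\mu=\pair{\zeta_\mu}{w_0}\pi_{w_0}=\pi_{w_0},
\end{equation}
which settles the case $\lambda=\emptyset$. If $\ell(\mu)=n-2$, then $\zeta^n_\mu$ is $a$ or $a+b$ by Example~\ref{exa:ab}. In both cases $\pi_1\zeta^n_\mu=a$, and the claim is Lemma~\ref{lem:zeta}(3). Since $\ell(\mu)$ has the parity of $n$ when $\mu\neq\emptyset$, we may now assume
\[
1\leq\ell(\lambda)\leq\ell(\mu)\leq n-4.
\]
In particular, $n\geq5$. If $\lambda_{>j}\neq\emptyset$, then either the first $j$ parts of $\lambda$ are at least $3$ or all parts of $\lambda_{>j}$ are $1$. The same holds for $\mu$. Hence
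\begin{equation}\label{eq:sizes}
|\lambda_{>1}|\leq n-3\qquad\text{and}\qquad|\lambda_{>2}|,\,|\mu_{>2}|\leq\max(n-6,0).
\end{equation}

Let $g:=\zeta^{n-3}_{\lambda_{>1}}\in Z_{n-3}$ and regard it as an element of $H_{n-2}$. By Lemma~\ref{lem:zeta},
\[
\rho(A(g))=\pi_{\theta_{n-1}}\sh(g)=\zeta^{n-1}_{\lambda_{>1}}=\rho(\zeta^n_\lambda).
\]
This element is fixed by multiplication with $\pi_1$. So $A(g)$ and $\pi_1\zeta^n_\lambda$ are elements of $V$ with the same image under $\rho$. Proposition~\ref{prop:deletion}, Equation~\eqref{eq:module} and Lemma~\ref{lem:zeta} give
\[
\pi_1\zeta^n_\lambda\zeta^n_\mu=A(g)\zeta^n_\mu=A\bigl(g\,\zeta^{n-2}_{\mu_{>2}}\bigr)
=A\bigl(g\,A(\zeta^{n-4}_{\mu_{>2}})\bigr)=A^2\bigl(\varphi(g)\,\zeta^{n-4}_{\mu_{>2}}\bigr).
\]
Here $\varphi$ is the map $H_{n-2}\to H_{n-4}$. Its restriction to $H_{n-3}$ is $\nu\rho\nu\colon H_{n-3}\to H_{n-4}$, which agrees with $\rho$ on $Z_{n-3}$. Thus $\varphi(g)=\zeta^{n-4}_{\lambda_{>2}}$ and
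\begin{equation}\label{eq:step}
\pi_1\zeta^n_\lambda\zeta^n_\mu=A^2\bigl(\zeta^{n-4}_{\lambda_{>2}}\,\zeta^{n-4}_{\mu_{>2}}\bigr).
\end{equation}

If $\lambda_{>2}=\emptyset$, the right hand side is $\zeta^n_\emptyset$ by \eqref{eq:top}, as required. Otherwise $\lambda_{>2}$ and $\mu_{>2}$ are nonempty, and they have size at most $n-6$ by \eqref{eq:sizes}. So $n-4\geq3$, and both factors on the right of \eqref{eq:step} lie in $A(Z_{n-6})$. They are therefore fixed by $\pi_1$. By induction their product is $\zeta^{n-4}_\xi$ with
\[
\xi=(\lambda_{>2})_{>(n-4)-(\ell(\mu)-2)}=\lambda_{>n-\ell(\mu)}.
\]
Finally, $A^2(\zeta^{n-4}_\xi)=\zeta^n_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Proposition~\ref{prop:deletion}, the product $\pi_1zz'$ with $z,z'\in\fr$ does not change when $z$ or $z'$ is replaced by an element of $\fr$ with the same image under $\rho$. So Corollary~\ref{cor:rho} and Propositions~\ref{prop:half} and~\ref{prop:basis} yield
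\begin{equation}\label{eq:half}
\pi_1z_\alpha z_\beta=\pi_1\zeta^n_\lambda\zeta^n_\mu=z_{(2^t,\xi)}.
\end{equation}
The other half of the product is
\[
(1-\pi_1)z_\alpha z_\beta=\iota\bigl(\pi_1\,\iota(z_\alpha)\,\iota(z_\beta)\bigr).
\]
If $\alpha$ or $\beta$ has an even part, it vanishes by Corollary~\ref{cor:rho} and Proposition~\ref{prop:deletion}. Otherwise it is $\iota(z_{(2^t,\xi)})$ by Theorem~\ref{thm:recursion}(2) and \eqref{eq:half}.

By Theorem~\ref{thm:recursion} we have $\iota(z_{(2^t,\xi)})=B^t(z_\xi)=(C-A)^t(z_\xi)$. Every word of length $t$ in $A$ and $C$ is of the form
\[
C^{\gamma_1-1}A\cdots C^{\gamma_l-1}A\,C^{t-j}
\]
for a unique $j\leq t$ and $\gamma=(\gamma_1,\dots,\gamma_l)\vDash j$. It occurs in $(C-A)^t$ with sign $(-1)^l$ and maps $z_\xi$ to $z_{(2\gamma,\,\xi^{+(t-j)})}$. These basis elements are distinct, which gives the bound on the structure constants.
\end{proof}

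\subsection{The algebra structure}\label{sec:structure}

Let $d:=\lfloor n/2\rfloor$. For $\alpha\vDash_en$ with odd tail $\lambda$ put $\deg\alpha:=(n-\ell(\lambda))/2$. This is an integer between $0$ and $d$, and it is $0$ only for $\alpha=(1^n)$. By Lemma~\ref{lem:zeta}(3), the power $a^k=z_{(2^k,1^{n-2k})}$ is a basis element of degree $k$ for $k\leq d$, and $a^{d+1}=a^d=\pi_{w_0}$. Define a linear map
\[
\chi\colon Z_n\to\K[X]/(X^{d+1}-X^d),\qquad z_\alpha\mapsto X^{\deg\alpha}.
\]
Let $R$ be the subalgebra of $Z_n$ generated by $a$ and $b$, and set $\fn:=\ker\chi\cap\ker(\chi\circ\iota)$.

\begin{thm}\label{thm:structure}
We have $Z_n=R\oplus\fn$. The subspace $\fn$ is an ideal with $\fn^2=0$, and $X\mapsto a$, $Y\mapsto b$ defines an isomorphism
\[
\K[X,Y]/(XY,\ X^{d+1}-X^d,\ Y^{d+1}-Y^d)\cong R.
\]
\end{thm}

\begin{proof}
Let $\gamma\vDash_en-2$. As $\gamma\neq\emptyset$, the compositions $\gamma^+$ and $(2,\gamma)$ have the same degree. So $\chi$ vanishes on $B(z_\gamma)=z_{\gamma^+}-z_{(2,\gamma)}$. In particular, it vanishes on $b$ and on the term $\iota(z_{(2^t,\xi)})$ of Theorem~\ref{thm:product}, where always $t\geq1$. In that theorem $\deg(2^t,\xi)=\min(\deg\alpha+\deg\beta,d)$. Hence $\chi$ is an algebra homomorphism and $\fn$ is an ideal.

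The homomorphism $(\chi,\chi\circ\iota)$ sends $a$ to $(X,0)$ and $b$ to $(0,X)$. The constant term of $\chi(z)$ is the coefficient of $1$ in the decomposition $Z_n=\K1\oplus\fr$, which $\iota$ preserves. So $\fn\subseteq\fr$, and the image consists exactly of the pairs with equal constant terms. The elements $1,a,\dots,a^d,b,\dots,b^d$ are mapped to a basis of this image. They span $R$, since $ab=0$, $a^{d+1}=a^d$ and $b^{d+1}=b^d$. This proves the decomposition and the presentation of $R$.

The kernel of $\chi$ is spanned by the elements $z_\alpha-a^{\deg\alpha}$ with $\alpha\neq(1^n)$. Let $\deg\alpha=k\geq l=\deg\beta\geq1$. By \eqref{eq:half}, the product $\pi_1z_\alpha z_\beta$ depends only on $\alpha$ and $l$. Thus $\pi_1z_\alpha(z_\beta-a^l)=0$. The same holds with the basis element $a^k$ in place of $z_\alpha$, so
\[
\pi_1(z_\alpha-a^k)(z_\beta-a^l)=0.
\]
It follows that $\pi_1\fn^2=0$. Since $\iota(\fn)=\fn$, applying $\iota$ gives $(1-\pi_1)\fn^2=0$. Hence $\fn^2=0$.
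\end{proof}

The \emph{Loewy length} of a finite dimensional algebra is the least $j$ such that the $j$th power of its radical vanishes. Let $o_n$ be the number of odd partitions of $n$.

\begin{cor}\label{cor:loewy}
The algebra $Z_n$ has Loewy length $\lfloor n/2\rfloor$. Every generating set of the algebra $Z_n$ has at least $\dim Z_n-2o_n-1$ elements. Consequently, the minimal number of generators is asymptotic to $\dim Z_n$ and grows exponentially with $n$.
\end{cor}

\begin{proof}
The elements $a^d=\pi_{w_0}$ and $b^d$ are orthogonal idempotents, and each spans an ideal. So $Z_n\cong\K\times\K\times Z'$ with $Z':=Z_n/(\K a^d+\K b^d)$. By Theorem~\ref{thm:structure} and its proof, $\fr=aR+bR+\fn$ is an ideal of codimension one, and
\[
\fr^j=a^{j-1}\fr+b^{j-1}\fr\qquad(j\geq2).
\]
Let $\fm$ be the image of $\fr$ in $Z'$. If $n=3$, then $\dim Z_n=3$ and $\fm=0$. Let $n\geq4$ and let $\alpha\neq(1^n)$ have odd tail $\lambda$. By Corollary~\ref{cor:rho}, Equation~\eqref{eq:module} and Lemma~\ref{lem:zeta}, we have $a^{d-1}z_\alpha=\zeta^n_{\lambda_{>2d-2}}$. As $\ell(\lambda)\leq n-2$, the partition $\lambda_{>2d-2}$ is $\emptyset$ or $(1)$. Thus $a^{d-1}\fr=\K a^d$, and applying $\iota$ gives $b^{d-1}\fr=\K b^d$. So $\fm^d=0$, and $\fm$ is the radical of $Z'$. The image of $a^{d-1}$ is a nonzero element of $\fm^{d-1}$. This proves the first statement.

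By \eqref{eq:rho}, $\rho(z)$ is determined by the values of $z\in Z_n$ on the $o_n$ full classes. Hence $aZ_n=A(\rho^2(Z_n))$ has dimension at most $o_n$, and so has $bZ_n$. Therefore
\[
\dim\fm/\fm^2=\dim\fr/\fr^2\geq\dim Z_n-1-2o_n,
\]
and the local algebra $Z'$ cannot be generated by fewer elements. Finally, $o_n=e^{O(\sqrt n)}$, whereas counting compositions of $2d$ into even parts shows $\dim Z_n\geq2^{d-1}$.
\end{proof}

\begin{rem}
He's basis exists for every finite Coxeter group, and one can ask for its multiplication table in the other types. The argument given here is specific to type $A$. Lemma~\ref{lem:insertion} relies on the basis being described by odd twisted powers, so that every power other than the first has at least three factors.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHN}
J.~Adams, X.~He and S.~Nie, \emph{Partial orders on conjugacy classes in the Weyl group and on unipotent conjugacy classes}, arXiv:2004.01337.

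\bibitem{BGL}
A.~Berenstein, J.~Greenstein and J.-R.~Li, \emph{Hecke and Artin monoids and their homomorphisms}, arXiv:2405.18821.

\bibitem{BB}
A.~Björner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Brichard}
J.~Brichard, \emph{The center of the nilCoxeter and 0-Hecke algebras}, arXiv:0811.2590.

\bibitem{Fayers}
M.~Fayers, \emph{0-Hecke algebras of finite Coxeter groups}, J. Pure Appl. Algebra \textbf{199} (2005), 27--41.

\bibitem{FG}
A.~Francis and J.~Graham, \emph{Centres of Hecke algebras: the Dipper--James conjecture}, J. Algebra \textbf{306} (2006), 244--267.

\bibitem{GKP}
M.~Geck, S.~Kim and G.~Pfeiffer, \emph{Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra \textbf{229} (2000), 570--600.

\bibitem{GR}
M.~Geck and R.~Rouquier, \emph{Centers and simple modules for Iwahori--Hecke algebras}, in: Finite reductive groups (Luminy, 1994), Birkhäuser, 1997, 251--272.

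\bibitem{He}
X.~He, \emph{Centers and cocenters of 0-Hecke algebras}, in: Representations of reductive groups, Progr. Math. 312, Birkhäuser, 2015; arXiv:1502.02183.

\bibitem{KM}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

\bibitem{Koenig}
S.~König, \emph{Combinatorics of centers of 0-Hecke algebras in type A}, arXiv preprint, December 2021.

\bibitem{Norton}
P.~N.~Norton, \emph{0-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 337--357.

\end{thebibliography}

\end{document}
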